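# Integrality and Vacua of Toric Branes on Compact Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hypergeometric system of a toric brane fixes the superpotential only up to complex linear combinations of solutions. We show that integrality of the instanton expansion singles out the physical combinations. For eleven families of toric branes on the one-parameter hypersurfaces of degree 5, 6, 8 and 10, we compute the superpotential in closed form at every critical point where the brane divisor is a smooth K3 surface. We prove that it satisfies Ooguri–Vafa integrality at almost all primes if and only if its boundary class is algebraic. For these families this is a converse to the integrality theorem of Schwarz, Vologodsky and Walcher. Each family has infinitely many such vacua, and on the quintic they include one for each of Ramanujan's quartic series for $1/\pi$.

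## 1. Introduction

Open string mirror symmetry computes disc instanton sums from chain integrals on the mirror Calabi–Yau manifold. Their expansion is expected to be integral in the sense of Ooguri and Vafa [2]. This was tested first for non-compact toric branes [3] and then for the involution brane on the quintic [4].

Building on [5], Alim, Hecht, Mayr and Mertens [1] derived a hypergeometric system for toric branes on compact hypersurfaces; see [6] for its derivation from relative cohomology. In their one-parameter examples the open string derivative of a solution is a K3 period. They evaluated the superpotential at one critical point, the involution brane, and took its normalization from [4]. The differential equations cannot supply this normalization. Nor can they decide which critical points are branes, since every value of the K3 modulus is critical for some complex solution.

Later work identified the vacua with Noether–Lefschetz loci and computed them at symmetric points [7], and found examples with irrational invariants [8]. The strongest general result we know for compact threefolds is due to Schwarz, Vologodsky and Walcher [9], extending [10]. It says that the superpotential of an algebraic cycle is integral away from finitely many primes. For non-compact toric branes see [11]. These theorems go from geometry to integrality. In practice integrality is also used in the other direction, as evidence that a solution describes a brane. We know of no proof of this direction on a compact threefold.

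In this note we prove it for the one-parameter brane families of [1] and for eight further families. In sect. 2 we compute the superpotentials and prove the equivalence of integrality and algebraicity. In sect. 3 we apply it to the quintic and to a class of inhomogeneous Picard–Fuchs equations containing that of the van Geemen lines. Two arithmetic lemmas are proved in the appendices.

The implication from algebraicity to integrality is an instance of [9], and we recover it along the way. The new results are the converse and the closed form at all these vacua. We use Dwork's method for hypergeometric series [12], the passage to flat coordinates of [10], and Bost's algebraicity theorem [13]. The reduction of Ogus' conjecture for K3 surfaces to abelian varieties is known [14]; we need a version modulo $p^2$.

## 2. Toric brane geometries and the integrality criterion

### 2.1. Toric branes with a K3 subsystem

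We consider the hypersurfaces $X_5,X_6,X_8,X_{10}$ with weights $w=(1^5),(1^4,2),(1^4,4),(1^3,2,5)$. Write $|w|=\sum w_i$. The mirror is
$$Z^*_z:\qquad \sum_{i=1}^5y_i=1,\qquad \prod_i y_i^{w_i}=z .$$
Its fundamental period and Picard–Fuchs operator are
$$\omega_0=\sum_n\frac{(|w|n)!}{\prod_i(w_in)!}z^n,\qquad \mathcal L=\theta^4-zM(\theta+1).$$
Here $\theta$ is the logarithmic derivative, $M\in\mathbb Z[x]$, and $M(n)/n^4$ is the ratio of consecutive coefficients. The mirror map satisfies $q(z)\in z+z^2\mathbb Z[[z]]$ [15].

A charge vector with entries $1,-1$ fixes, after renumbering, either $y_5$ or $y_5/y_4$.

- In the first case put $y_5=1-s$, $y_i=sx_i$ for $i\le4$, $v=(w_1,\dots,w_4)$ and $(a,b)=(w_5,|w|-w_5)$.
- In the second put $y_4=sx_4$, $y_5=(1-s)x_4$, $y_i=x_i$ for $i\le3$, $v=(w_1,w_2,w_3,w_4+w_5)$ and $(a,b)=(w_5,w_4)$.

In both cases the divisor at fixed open modulus $s$ is
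$$S_u:\quad \sum_{i=1}^4x_i=1,\quad\prod_i x_i^{v_i}=u,\qquad\qquad u=\frac{z}{s^b(1-s)^a}. \tag{2.1}$$
The holomorphic form is $\Omega=\pm\frac{ds}{s(1-s)}\wedge\omega$, where $\omega$ is the residue form on $S_u$. This is a twist in the sense of [16].

The form $\omega$ has the period $(2\pi i)^2g_0$, with
$$g_0=\sum_n A_nu^n,\qquad A_n=\frac{(|v|n)!}{\prod_i(v_in)!},\qquad \frac{A_n}{A_{n-1}}=\frac{m(n)}{k(n)} .$$
The last fraction is in lowest terms, with $k(x)=x^3e(x)$ monic. Let $r=\deg k$, and let $\kappa$ be the leading coefficient of $m$. We study the following eleven branes, with $a,b$ in either order.

| $v$ | roots of $m$ | roots of $e$ | threefold and $\{a,b\}$ |
|---|---|---|---|
| $(1,1,1,1)$ | $\frac14,\frac12,\frac34$ | none | $X_5\{1,4\}$, $X_6\{2,4\}$, $X_8\{4,4\}$ |
| $(1,1,1,3)$ | $\frac16,\frac12,\frac56$ | none | $X_6\{1,2\}$ |
| $(1,1,1,2)$ | $\frac15,\frac25,\frac35,\frac45$ | $\frac12$ | $X_5\{1,1\}$, $X_6\{1,5\}$, $X_{10}\{5,5\}$ |
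| $(1,1,2,2)$ | $\frac16,\frac13,\frac23,\frac56$ | $\frac12$ | $X_6\{1,1\}$ |
| $(1,1,2,4)$ | $\frac18,\frac38,\frac58,\frac78$ | $\frac12$ | $X_8\{1,1\}$ |
| $(1,2,2,5)$ | $\frac1{10},\frac3{10},\frac7{10},\frac9{10}$ | $\frac12$ | $X_{10}\{1,1\}$ |
| $(1,1,3,5)$ | $\frac1{10},\frac3{10},\frac12,\frac7{10},\frac9{10}$ | $\frac13,\frac23$ | $X_{10}\{1,2\}$ |

*Table 1: Toric branes with a K3 subsystem. The first row contains the one-parameter examples of [1].*

By inspection:

(i) Every element of $\frac1b\mathbb Z\cap(0,1)$ is a root of $m$.

(ii) The roots of $e$ lie in $\frac1{a+b}\mathbb Z$ but not in $\frac1b\mathbb Z$.

Over $U=\mathbb P^1\setminus\{0,1/\kappa,\infty\}$ the $S_u$ have smooth toric compactifications $\bar S_u$, forming a family over $\mathbb Q$. Let $H\subset H^2(\bar S_u)$ be the orthogonal complement of the boundary curves. All seven $v$ occur in Reid's list of K3 weights. By Corti and Golyshev [17], $\bar S_u$ is therefore birational to a K3 surface, and $H$ is the irreducible rank $r$ system of
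$$\mathcal M=k(\theta)-u\,m(\theta+1).$$

### 2.2. The superpotential in closed form

Take $\lambda\in U$ and any complex class $\gamma\in H_\lambda$. Extend $\gamma$ flatly and put $g(u)=\langle\gamma,\omega\rangle$, a solution of $\mathcal M$. We use the de Rham pairing, so that $g=\frac1{2\pi i}\int_C\omega$ if $\gamma$ is the class of a 2-cycle $C$. Define the polynomial in $x$
$$P_g(x)=\frac{k(\theta)-k(x)}{\theta-x}\,g-u\,\frac{m(\theta+1)-m(x)}{\theta+1-x}\,g .$$
Its coefficient of $x^{r-1}$ is $(1-\kappa u)g$, and
$$(\theta-x)P_g=-\big(k(x)-u\,m(x)\big)g. \tag{2.2}$$
The coefficients of $P_g$ depend triangularly on $g,\theta g,\dots,\theta^{r-1}g$. Hence $\gamma\mapsto P=P_g|_{u=\lambda}$ identifies $H_\lambda$ with the polynomials of degree $<r$. This identification is algebraic over $U$ and defined over $\mathbb Q$.

Choose $\ell$ with $\ell^b=\lambda$, and write $\lambda^{\nu}=\ell^{b\nu}$ for $\nu\in\frac1b\mathbb Z$. Since $H$ is irreducible with infinite monodromy, its pull-back to the $b$-fold cover of $U$ is semisimple and has no invariants. So there is a compact twisted 1-chain $\Sigma$ on this cover with boundary $(\ell,\gamma)$.

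For small $z$, eq. (2.1) turns $\Sigma$ into a 3-chain in $Z_z^*$ ending on a divisor $S_\lambda$ near $s=0$. Its relative period is, in a convenient normalization,
$$W=b\int_\Sigma g\,\frac{ds}{s(1-s)} .$$
The endpoint is critical with respect to $s$ exactly when $g(\lambda)=0$, that is, when $\deg P\le r-2$.

Put $B(\nu)=\binom{(a+b)\nu}{b\nu}$ and $\xi=s(1-s)^{a/b}=(z/u)^{1/b}$. Taking residues gives
$$\frac{ds}{s(1-s)}=\sum_{n\ge0}B(n/b)\,\xi^n\,\frac{d\xi}\xi .$$
Thus $W=\sum_{\nu\ge0} B(\nu)J_\nu z^\nu$, where $J_\nu=-\int_\Sigma u^{-\nu}g\,du/u$. Multiplying (2.2) at $x=\nu$ by $u^{-\nu}$ and integrating gives
$$k(\nu)J_\nu-m(\nu)J_{\nu-1}=\lambda^{-\nu}P(\nu). \tag{2.3}$$

The coefficients of $\omega_0$ are $A_nB(n)$, so subtracting the closed period $J_0\omega_0$ sets $J_0=0$. By (i), negative indices never contribute, and we put $J_\nu=0$ for $\nu\le0$. With $h_j(y)=\prod_{i=1}^j m(y-i+1)/k(y-i)$, the solution of (2.3) is
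$$W[\ell,P]=\sum_{\nu\in\frac1b\mathbb Z_{>0}}z^\nu\,\frac{B(\nu)}{k(\nu)}\sum_{0\le j<\nu}h_j(\nu)\,\lambda^{j-\nu}P(\nu-j). \tag{2.4}$$
Since $M(\nu)/\nu^4=m(\nu)B(\nu)/\big(k(\nu)B(\nu-1)\big)$, it satisfies
$$\mathcal L\,W[\ell,P]=\sum_{\nu>0}T(\nu)P(\nu)\,(z/\lambda)^\nu,\qquad T(\nu)=\frac{\nu B(\nu)}{e(\nu)}. \tag{2.5}$$
In particular, nonzero superpotentials with distinct $\ell$ are linearly independent modulo closed periods.

### 2.3. The integrality criterion

Let $\mathfrak p\mid p$ be an unramified prime of a number field $K$, with completed ring of integers $\mathcal O$ and Frobenius $\sigma$. Following [8, 9], a series $\sum\tilde n_\nu q^\nu$ over $K$ is *integral at $\mathfrak p$* if
$$\tilde n_\nu-p^{-2}\sigma(\tilde n_{\nu/p})\in\mathcal O\quad\text{for all }\nu. \tag{2.6}$$
Here $\tilde n_{\nu/p}=0$ unless $\nu/p\in\frac1b\mathbb Z$. For $K=\mathbb Q$, this says that the series is $\sum N_\nu\,\mathrm{Li}_2(q^\nu)$ with $p$-integral Ooguri–Vafa invariants $N_\nu$.

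We allow finite sums of superpotentials, to include domain walls between different vacua.

**Theorem.** *Fix a brane of Table 1. Let $\ell_1,\dots,\ell_N$ be distinct complex numbers with $\lambda_i=\ell_i^b\in U$. Let $P_i\neq0$ be complex polynomials of degree $<r$, with associated classes $\gamma_i\in H_{\lambda_i}$. Write*
$$\frac1{\omega_0}\sum_iW[\ell_i,P_i]=\sum_{\nu>0}\tilde n_\nu q^\nu .$$
*The following are equivalent.*

*(a) Each $\gamma_i$ is a rational combination of classes of algebraic curves on $\bar S_{\lambda_i}$.*

*(b) The $\tilde n_\nu$ lie in a number field, and (2.6) holds at almost all primes.*

*(c) The $\tilde n_\nu$ lie in a number field, and at almost all primes*
$$\tilde n_{p\nu}-p^{-2}\sigma(\tilde n_\nu)\in p^{-1}\mathcal O\qquad\text{for }0<\nu\le rN/b .$$

Criticality is not assumed, and neither is algebraicity of $\lambda_i$ or quantization of $\gamma_i$. Integrality implies all three.

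The proof occupies the rest of this section. In sects. 2.4 and 2.5 we take one pair $(\ell,P)$ defined over $K$ and discard finitely many primes. In particular $p\ge23$, the numbers $\kappa,\ell,1-\kappa\lambda$ are units, $P$ is integral, and $\bar S_\lambda$ has good reduction.

### 2.4. The Frobenius map on boundary classes

Over a $p$-adically complete torsion-free ring, let $\mathcal A$ be the ring of series $\sum c_jx^j$ with $p^{\lceil 9j/10\rceil}\mid c_j$. It contains all power series in $px$, and it contains $c^x$ for $c\in1+p\mathcal O$.

For Morita's gamma function, the coefficient of $x^j$ in $\Gamma_p(px)$ has valuation at least $j(1-\frac1p-\frac1{p-1})$, and $\Gamma_p(px)\Gamma_p(-px)=1$ [18]. Hence
$$G_v(x)=\frac{\Gamma_p(|v|px)}{\prod_i\Gamma_p(v_ipx)}$$
is a unit of $\mathcal A$. Its logarithm is odd with no linear term, so $G_v=1+O(x^3)$. Moreover $A_{pn}=G_v(n)A_n$. Define $G_w$ in the same way. Separating the factors divisible by $p$ in the binomial gives $B(p\nu)=B(\nu)G_w(\nu)/G_v(\nu)$.

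Put
$$\Psi(x)=\frac{p^3k(x)}{k(px)G_v(x)}=\frac{e(x)}{e(px)G_v(x)} .$$
Computing $A_{px}/A_{px-p}$ in two ways gives
$$\Psi(x)\,h_{p-1}(px)\,m(px-p+1)=\frac{p^3m(x)}{G_v(x-1)}. \tag{2.7}$$
This holds for positive integers $x$, and therefore identically.

Let $c=\sigma(\lambda)/\lambda^p$ and $u'=cu^p$. Define
$$\mathcal D_uY=k(x)Y(x)-u\,m(x)Y(x-1),$$
$$Q(x)=c^x\,\Psi(x)\sum_{j=0}^{p-1}h_j(px)\,u^jP(px-j). \tag{2.8}$$

The only non-invertible factors in the denominators of the $h_j(px)$ are $p(x-\beta)$, with $\beta$ a root of $e$, and each occurs at most once. They are cancelled by $p^{r-3}e(x)$. Thus $Q\in p^{3-r}\mathcal A$. As $r\le5$, its coefficients in degrees $\ge r$ are divisible by $p^3$.

The polynomial $\mathcal D_{u'}x^j$ has degree $j+r$ and leading coefficient $1-\kappa u'$. Wherever this is a unit, division with remainder gives a unique decomposition
$$Q=\mathcal CP+\mathcal D_{u'}Y,\qquad \deg\mathcal CP<r, \tag{2.9}$$
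where the coefficients of $Y$ tend to zero and are divisible by $p^3$. At $u=\lambda$ we have $u'=\sigma\lambda$, so $\mathcal C$ maps $H_\lambda$ to $H_{\sigma\lambda}=\sigma^*H_\lambda$.

Let $F:\sigma^*H^2\to H^2$ be the crystalline Frobenius, and let $\mathsf V=p^2F^{-1}$ be its adjoint. The next two lemmas are proved in apps. A and B.

**Lemma 1.** *At almost all primes, $\mathcal C=\mathsf V$ on $H_\lambda$. In particular $\mathcal CP$ has integral coefficients.*

**Lemma 2.** *Let $S/K$ be a smooth projective surface birational to a K3 surface, and let $\gamma\in H^2_{dR}(S/K)$. If $\mathsf V\gamma\equiv p\,\sigma^*\gamma\pmod{p^2}$ at almost all primes, then $\gamma\in NS(S_{\bar K})\otimes\mathbb Q$.*

### 2.5. The Frobenius map on the superpotential

A prime on $J$, $W$ or $\tilde n$ denotes the same quantity formed with $(\sigma\ell,\mathcal CP)$. Congruences in this subsection are coefficientwise modulo $\mathcal O$.

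*Indices divisible by $p$.* Iterating (2.3) $p$ times gives, at $y=p\nu>0$,
$$k(y)J_y=h_{p-1}(y)\,m(y-p+1)J_{y-p}+\lambda^{-y}\sum_{j<p}h_j(y)\lambda^jP(y-j).$$
Terms with $y-j<0$ vanish by (i). Multiply by $\Psi(\nu)$ and use (2.7). Then $\hat J_\nu=p^3J_{p\nu}/G_v(\nu)$ satisfies
$$k(\nu)\hat J_\nu-m(\nu)\hat J_{\nu-1}=(\sigma\lambda)^{-\nu}Q(\nu).$$

By (2.9), the difference $\hat J_\nu-J'_\nu-(\sigma\lambda)^{-\nu}Y(\nu)$ solves the homogeneous recursion. It vanishes for $\nu\notin\mathbb Z$ by (i), and it equals $-Y(0)A_\nu$ for $\nu\in\mathbb Z$. Since $p^3\mid Y$ and $B(p\nu)\in\mathbb Z_p$, the coefficients $W_\nu=B(\nu)J_\nu$ obey
$$W_{p\nu}\equiv p^{-3}G_w(\nu)\,W'_\nu . \tag{2.10}$$

*Other indices.* For large $p$, all $T(\mu)$ lie in $\mathbb Z_p$. Indeed, a denominator can only occur if $\mu$ is congruent modulo $p$ to a root $\beta=j/(a+b)$ of $e$, and distinct roots are incongruent. Put $y=(a+b)\mu$ and $n=b\mu$. By (ii), $n>j$ and none of $n,\dots,n-j$ is divisible by $p$. The identity
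$$\binom yn=\frac{y(y-1)\cdots(y-j)}{n(n-1)\cdots(n-j)}\binom{y-j-1}{n-j-1}$$
then shows that $B(\mu)/(\mu-\beta)\in\mathbb Z_p$.

So (2.5) gives $W_\mu\equiv M(\mu)\mu^{-4}W_{\mu-1}$ whenever $\mu>0$ is a unit. Every index is uniquely $p\nu+j$ with $\nu\in\frac1b\mathbb Z$ and $0\le j<p$. If $\nu\le0$, the coefficient is integral. If $\nu>0$, we reach it from (2.10) in $j$ steps. Hence
$$W\equiv p^{-3}\mathcal FW', \tag{2.11}$$
where $\mathcal F$ is the linear operator
$$\mathcal Fz^x=\sum_{j<p}\phi_j(x)z^{px+j},\qquad \phi_j(x)=G_w(x)\prod_{i=1}^j\frac{M(px+i)}{(px+i)^4}\in\mathcal A .$$

*Flat coordinates.* Expanding the $\phi_j$ gives
$$\mathcal Ff=\sum_it_i(z)\,(\theta^if)(z^p),\qquad t_i\in p^{\lceil9i/10\rceil}\mathbb Z_p[z].$$
Also $q^{-x}\theta^i(\omega_0q^x)$ is a polynomial in $x$ of degree $\le i$ over $\mathbb Z[[z]]$, and $q(z^p)/q(z)^p\equiv1\pmod p$. It follows that
$$\mathcal F(\omega_0q^x)=\omega_0\,q^{px}E(x),\qquad E\in\mathcal A\ \text{ over }\mathbb Z_p[[q]] .$$

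The Frobenius series $\omega(z,x)=\sum_nz^{n+x}\prod_{i\le n}M(x+i)/(x+i)^4$ equals $\omega_0q^x$ modulo $x^2$. Comparing coefficients gives $\mathcal F\omega(z,x)=G_w(x)\,\omega(z,px)$. Thus $E=1+O(x^2)$, and so $E(\nu)=1+p^2\nu^2E_\nu$ with $E_\nu\in\mathbb Z_p[[q]]$. Eq. (2.11) becomes
$$\sum_\nu\tilde n_\nu q^\nu\equiv p^{-3}\sum_\nu\tilde n'_\nu\,q^{p\nu}\big(1+p^2\nu^2E_\nu\big). \tag{2.12}$$
By linearity this also holds for the finite sums in the theorem.

### 2.6. Proof of the theorem

*(a) implies (b).* If $\lambda_i$ were transcendental, $\bar S_{\lambda_i}$ would be a geometric generic fibre, and the algebraic class $\gamma_i$ would have a finite monodromy orbit. This is impossible, since $H$ is irreducible with infinite monodromy. So all $\ell_i$, $P_i$ and the curves can be defined over a number field.

Classes of curves satisfy $\mathsf V\gamma=p\,\sigma^*\gamma$. By Lemma 1, $\mathcal CP_i=p\,\sigma P_i$, and hence $\tilde n'_\nu=p\,\sigma(\tilde n_\nu)$.

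Suppose inductively that $\nu^2\tilde n_\nu\in\mathcal O$ for $\nu<\mu$. The terms of (2.12) containing $E_\nu$ then contribute integrally to the coefficient of $q^\mu$, which gives (2.6) at $\mu$. Multiplying (2.6) by $\mu^2$ gives $\mu^2\tilde n_\mu\in\mathcal O$ and completes the induction.

*(b) implies (c).* This is immediate.

*(c) implies (a).* By (2.5), the numbers $\sum_iP_i(n/b)\ell_i^{-n}$, $n\ge1$, are rational linear combinations of the $\tilde n_\nu$. Their generating function is therefore a rational function with algebraic coefficients. Its poles and principal parts show that the $\ell_i$ and $P_i$ are defined over a number field, which we take as $K$.

Put $\nu_0=rN/b$. By (2.4) and Lemma 1, the $\tilde n'_\nu$ with $\nu\le\nu_0$ are integral at almost all primes. For these $\nu$, the coefficient of $q^{p\nu}$ in (2.12) gives
$$\tilde n_{p\nu}-p^{-3}\tilde n'_\nu\in p^{-1}\mathcal O .$$
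Together with (c), this yields $\tilde n'_\nu-p\,\sigma(\tilde n_\nu)\in p^2\mathcal O$.

These differences are the expansion coefficients for the data $(\sigma\ell_i,\Delta_i)$, where $\Delta_i=\mathcal CP_i-p\,\sigma P_i$. Multiply by $\omega_0$, return to the variable $z$, and apply $\mathcal L$. The finitely many $T(\nu)$ with $\nu\le\nu_0$ are units for large $p$, so
$$\sum_i\Delta_i(n/b)\,(\sigma\ell_i)^{-n}\equiv0\pmod{p^2},\qquad n=1,\dots,rN .$$

The matrix of this linear system is the $\sigma$-conjugate of a fixed confluent Vandermonde matrix. Its determinant is nonzero, hence a unit at almost all primes. Thus $\Delta_i\equiv0\pmod{p^2}$ for each $i$, and Lemmas 1 and 2 give (a). ∎

## 3. Applications

Every family in Table 1 has infinitely many vacua. To see this, take a nonzero real $(1,1)$ class in $H_\lambda$. Its period vanishes at $\lambda$, but not identically. By Hurwitz's theorem, each nearby rational class has a period vanishing near $\lambda$, and at that zero the class is algebraic by the Lefschetz theorem.

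The vacua are therefore dense in $U$, and their integral superpotentials span a space of infinite dimension. We now describe two cases explicitly.

### 3.1. Branes on the quintic with quartic subsystem

For $(a,b)=(1,4)$ we have the family in sect. 3.1 of [1], with $s=1+z_2$ and $u=z_{\mathcal H}$. Eq. (2.5) reads
$$\mathcal LW=\theta P(\theta)\,\frac4{4-5s},\qquad z=\lambda s^4(1-s).$$

The K3 mirror map $u(\tau)$ is the Hauptmodul of $\Gamma_0(2)^+$. The rational classes have periods
$$g=2\pi i\,g_0\,(\alpha_2\tau^2+\alpha_1\tau+\alpha_0),\qquad\alpha_j\in\mathbb Q .$$
By the theorem, *$W[\ell,P]$ is integral if and only if $g$ has this form and $\lambda=u(\tau)$ is a zero of the quadratic polynomial.* Thus $\lambda$ must be a point of complex multiplication, and $P$ is then fixed up to a rational factor.

To find $P$, let $D=\alpha_1^2-4\alpha_0\alpha_2$. We use $2\pi i\,g_0\,\theta\tau=(1-256u)^{-1/2}$. Also $\sum_nA_nP_g(-n)u^n$ is independent of $u$ by (2.2), and can be evaluated at $u\to0$. For $|256\lambda|<1$ this gives
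$$P(x)=\sqrt{D(1-256\lambda)}\;x+P(0),\qquad\sum_n\frac{(4n)!}{n!^4}P(-n)\lambda^n=\frac{\alpha_2}{\pi i}.$$
The second equation is a Ramanujan series for $1/\pi$ [19]. Two classical singular values give

| equation for $\tau$ | $\lambda$ | $P(x)$ |
|---|---|---|
| $2\tau^2+5=0$ | $12^{-4}$ | $\frac49\sqrt{-2}\,(10x-1)$ |
| $2\tau^2+29=0$ | $396^{-4}$ | $\frac4{9801}\sqrt{-2}\,(26390x-1103)$ |

*Table 2: Two vacua of the quintic brane.*

At $x=0$ and modulo $p^3$, the relation $\mathcal CP=p\,\sigma P$ is a supercongruence of the type studied by Van Hamme and Zudilin [20].

As an illustration take $\ell=1/12$ and $P=\sqrt{-2}\,(10x-1)$. With $z=q-770q^2+\dots$ and $\omega_0=1+120z+\dots$, eq. (2.4) gives
$$\frac{\tilde n_{1/4}}{\sqrt{-2}}=1440,\quad\frac{\tilde n_{1/2}}{\sqrt{-2}}=8640,\quad\frac{\tilde n_{3/4}}{\sqrt{-2}}=80080,\quad\frac{\tilde n_{7/4}}{\sqrt{-2}}=\frac{138526711290}{49}.$$
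At $p=7$ we have $\sigma\sqrt{-2}=-\sqrt{-2}$, and
$$\tilde n_{7/4}-7^{-2}\sigma(\tilde n_{1/4})=2827075770\,\sqrt{-2}.$$
If the factor $\sqrt{-2}$ is dropped from $P$, this congruence fails.

### 3.2. Inhomogeneous terms with one movable branch point

Each of the four threefolds has a brane with $a=b=1$. For it $r=4$ and $T(n)=4\binom{2n-2}{n-1}$. With $z_0=\lambda/4$, eq. (2.5) becomes
$$\mathcal LW=P(\theta)\,\frac{z/z_0}{\sqrt{1-z/z_0}} .$$
As $P$ runs over the polynomials of degree $\le2$, the right side runs over all expressions
$$\frac{z\,(c_0+c_1z+c_2z^2)}{(1-z/z_0)^{5/2}} . \tag{3.1}$$
The theorem therefore gives a statement about differential equations alone.

**Corollary.** *On $X_5,X_6,X_8$ or $X_{10}$, let $z_0\in\mathbb C^*$ be different from the conifold point. Let $W\in z\,\mathbb C[[z]]$ solve the Picard–Fuchs equation with a nonzero inhomogeneous term (3.1). Then $W/\omega_0$ is defined over a number field and integral at almost all primes if and only if the class attached to $P$ is a rational divisor class on $\bar S_{4z_0}$. This occurs for a countable dense set of $z_0$.*

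The term found in [8] for the van Geemen lines is one member of this set. It has $\lambda=3\cdot10^{-5}$ and $P\propto\sqrt{-3}\,(125x^2-75x+6)$.

## 4. Summary and Outlook

For the branes of Table 1, formula (2.4) gives the superpotential at every critical point with smooth K3 divisor. Its instanton expansion is integral at almost all primes exactly when the boundary class is algebraic. Integrality thus determines the positions of the vacua, and it fixes the boundary class up to a rational combination of curves. Any other solution with coefficients in a number field fails at infinitely many primes, with a denominator $p^2$ or worse at order $q^{p\nu}$ for some bounded $\nu$.

The results concern the $B$ model, and they leave finitely many primes undecided. We have not treated the degenerate fibres, among them the involution brane at $u=\infty$, or models with several closed string moduli. For divisors with $p_g>1$, Lemma 2 would have to be replaced by a form of Ogus' conjecture for general surfaces.

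## Appendix A. Proof of Lemma 1

Let $R$ be the weak completion of $\mathcal O[u,1/u(1-\kappa u)]$, with Frobenius lift $u\mapsto u'=cu^p$. This lift is compatible with evaluation at $u=\lambda$, so it suffices to prove $\mathcal C=\mathsf V$ over $R$.

By (2.2), $H$ is the module $R[x]/\mathcal D_uR[x]$ with connection $\theta-x$. Its Frobenius pull-back is the quotient by $\mathcal D_{u'}$, with connection $\theta-px$.

*Step 1: $\mathcal C$ is horizontal and overconvergent.* If $P=\mathcal D_uY$, the sum in (2.8) telescopes, and (2.7) gives
$$Q=\mathcal D_{u'}\big(p^3c^xY(px)/G_v(x)\big).$$
So $\mathcal C$ is well defined on the quotient. By (2.8) it intertwines $\theta-x$ with $\theta-px$.

The remainder of $x^j$ modulo $\mathcal D_{u'}$ has coefficients that are integral polynomials of degree $\le j$ in $(1-\kappa u')^{-1}$. Since $Q\in p^{3-r}\mathcal A$, the matrix of $\mathcal C$ has entries in $R[1/p]$. These entries are regular at $u=0$.

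*Step 2: $\mathcal C=\epsilon\mathsf V$ for a constant $\epsilon$.* The Gauss–Manin connection of a smooth proper lifted family is an overconvergent $F$-isocrystal [21]. Thus $\mathsf V^{-1}\mathcal C$ is a horizontal section of $\mathrm{End}\,H$ over $R[1/p]$.

For an overconvergent connection with regular singularities in distinct residue discs and rational exponents, rigid cohomology equals algebraic de Rham cohomology [22]. In degree zero this shows that the section is algebraic. It is a scalar because $H$ is irreducible. This step is Dwork's uniqueness theorem for Frobenius structures.

*Step 3: $\epsilon^6=1$.* Modulo $\rho^3$, define
$$\sum_{j=0}^2\Pi_j(P)\rho^j=\frac1{e(-\rho)}\sum_{n\ge0}h_n(-\rho)\,u^{n+\rho}P(-n-\rho).$$
For $P=\mathcal D_uY$ the sum telescopes to $k(-\rho)Y(-\rho)u^\rho=O(\rho^3)$. So the $\Pi_j$ are horizontal functionals on $H$ near $u=0$. They form a basis of the unipotent block of the local monodromy on the dual of $H$. The cup product is nondegenerate on this block, so their Gram determinant is a nonzero constant.

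Eq. (2.7) implies
$$h_{pn+j}(py)=h_n(y)\,h_j\big(p(y-n)\big)\,\frac{\Psi(y-n)}{\Psi(y)} .$$
Replace $\rho$ by $p\rho$ in the series and group its terms in blocks of length $p$. Using $G_v(-\rho)=1+O(\rho^3)$, we obtain
$$\Pi'_j\circ\mathcal C=p^j\,\Pi_j , \tag{A.1}$$
where $\Pi_j'$ is formed with $u'$.

By (A.1), composition with $\mathcal C$ multiplies the Gram determinant by $p^6$. On the other hand, $\mathcal C=\epsilon\mathsf V$ scales the cup product by $\epsilon^2p^2$, so it multiplies the determinant by $\epsilon^6p^6$. Hence $\epsilon^6=1$.

*Step 4: $\epsilon=1$.* The function $\Pi_0(\omega)$ is a nonzero Laurent series solution of $\mathcal M$ over $\mathbb Q$. It is therefore a fixed rational multiple of $g_0$, and we rescale it to $g_0$. At almost all primes the $\theta^j\omega$ generate the integral lattice of $H$, so $\Pi_0$ is integral on that lattice.

Modulo $p$, $\mathsf V$ acts on $\omega$ as the Cartier operator. It sends $\omega$ to $\mathrm{HW}(u)\,\omega'$, where $\mathrm{HW}$ is the constant term of the $(p-1)$-st power of the defining Laurent polynomial [23]. Ordering the weights so that $v_1=1$, this Laurent polynomial is
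$$1-x_2-x_3-x_4-u\,x_2^{-v_2}x_3^{-v_3}x_4^{-v_4},$$
and so $\mathrm{HW}(0)=1$.

Eq. (A.1) for $j=0$ now gives $g_0(u)\equiv\epsilon\,\mathrm{HW}(u)\,g_0(u')\pmod p$. Setting $u=0$ gives $\epsilon\equiv1\pmod p$. Since $\epsilon^6=1$ and $p>3$, we conclude that $\epsilon=1$. ∎

## Appendix B. Proof of Lemma 2

We may enlarge $K$. The Kuga–Satake construction embeds the primitive $H^2(1)$ of the minimal model of $S$ into $\mathrm{End}\,H^1$ of an abelian variety, and this embedding is motivated [24]. The rest of $H^2(S)$ is spanned by the polarization and the exceptional classes. We map these to the identity endomorphisms of additional elliptic factors. The result is a motivated embedding of rational Hodge structures
$$j:H^2(S)(1)\hookrightarrow\mathrm{End}\,H^1(X)$$
for an abelian variety $X$.

Motivated cycles are built from algebraic cycles and inverses of Lefschetz operators. After enlarging $K$, the de Rham realization of $j$ is therefore defined over $K$. At almost all primes it preserves the integral lattices and commutes with Frobenius, which means that
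$$j(\mathsf V\gamma)=p\,F_X^{-1}j(\gamma)F_X .$$
Apply $j$ to the hypothesis, divide by $p$, and multiply by $F_X$. This gives
$$j(\gamma)\,F_X\equiv F_X\,\sigma^*j(\gamma)\pmod p . \tag{B.1}$$

We now follow the argument of [13]. Let $E$ be the universal vector extension of the dual of $X$. Then $\mathrm{Lie}\,E=H^1_{dR}(X)$, and modulo $\mathfrak p$ the Frobenius is the $p$-th power map of this Lie algebra. By (B.1), the graph of $j(\gamma)$ in $\mathrm{Lie}(E\times E)$ is closed under $p$-th powers at almost all primes.

Bost's theorem [13, Thm. 2.3] states that a Lie subalgebra of an algebraic group over a number field with this property is the Lie algebra of an algebraic subgroup. The first projection of that subgroup, taken connected, is an isogeny onto $E$. So a nonzero integer multiple of $j(\gamma)$ is the differential of an endomorphism of $E$, and every such endomorphism comes from the abelian variety.

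Thus $j(\gamma)$ is a rational Hodge class. Since $j$ is an injection of rational Hodge structures, $\gamma$ is one too. The Lefschetz theorem on $(1,1)$ classes completes the proof. ∎
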